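\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Short Proofs of Uniqueness of Pseudo-Expectations]{Short Proofs of Uniqueness of Pseudo-Expectations for Three Dynamical $C^*$-Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

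\begin{abstract}
For an action of a discrete group $G$ on a unital $C^*$-algebra $\A$, Zarikian recently proved uniqueness theorems for the pseudo-expectations of three inclusions:
\begin{itemize}
\item $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$;
\item $\A^G \subseteq \A$, with $G$ finite;
\item $Z(\A)' \cap (\A \rtimes_{\alpha,r} G) \subseteq \A \rtimes_{\alpha,r} G$.
\end{itemize}
We give short proofs of these theorems, all based on one consequence of the essentiality of the injective envelope. The proofs need no monotone complete crossed products, equivariant decomposition theorems, index theory, or order limits. They also show that the third inclusion has a faithful unique pseudo-expectation for every $\A$, which answers a question of Zarikian.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction} \label{intro}

Pseudo-expectations were introduced by Pitts \cite{Pitts2017} as substitutes for conditional expectations that exist for every $C^*$-inclusion. For $\A \subseteq \A \rtimes_{\alpha,r} G$, there is only one of them exactly when the action is properly outer \cite[Theorem 3.5]{Zarikian2019}. In \cite{Zarikian2026}, Zarikian takes up three other inclusions attached to an action. His principal results, one for each inclusion, are as follows (the terminology is explained in Section \ref{notation}).

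\begin{theorem}[Zarikian] \label{summary}
Suppose that $\alpha$ is an action of a discrete group $G$ on a unital $C^*$-algebra $\A$.
\begin{enumerate}
\item[i.] For $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ to have a \textbf{unique pseudo-expectation}, it is sufficient that there be exactly one $C_G(g)$-equivariant ucp map $\A \to C(\partial_FG)$ for every $g \in G$, and it is necessary that there be exactly one $G$-equivariant ucp map $\A \to C(\partial_FG)$. \cite[Theorem 3.7]{Zarikian2026}
\item[ii.] Assume that $G$ is finite and $\A$ is simple. If $\alpha$ is pointwise outer, then $\A^G \subseteq \A$ and $\A \rtimes_{\alpha,r} G \subseteq \A \otimes B(\ell^2(G))$ each have a \textbf{unique pseudo-expectation}. If instead $\alpha_g = \Ad(w_g)$ for unitaries $w_g \in \A$, then uniqueness holds for the first inclusion exactly when the $w_g$ commute, and for the second exactly when the $w_g$ commute and $G$ is abelian. \cite[Theorems 3.21 and 3.28]{Zarikian2026}
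\item[iii.] If $Z(\A)$ has non-zero intersection with every non-zero regular ideal of $\A$, then $Z(\A)^c \subseteq \A \rtimes_{\alpha,r} G$ has a \textbf{faithful unique pseudo-expectation}. \cite[Theorem 3.33]{Zarikian2026}
\end{enumerate}
\end{theorem}

The only earlier proofs we know of are those in \cite{Zarikian2026}. They compute the injective envelope $I(\N)$ of the subalgebra $\N$, or place it inside a larger algebra, and then calculate a pseudo-expectation $\Psi$ there. The purpose of this paper is to prove Theorem \ref{summary} without any description of $I(\N)$. We take a faithful ucp map from $\N$ into a convenient injective algebra and extend it to a ucp map $\theta$ on $I(\N)$. Then $\theta \circ \Psi$ determines $\Psi$ (Lemma \ref{test}), and in each of the three cases $\theta \circ \Psi$ can be found in a few lines.\\

The rest of Section \ref{intro} fixes notation and states the standard facts we use. Section \ref{general} contains Lemma \ref{test}, along with short proofs of some known properties of injective envelopes. Theorem \ref{summary} is proved in Section \ref{dynamical}, as follows.
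\begin{itemize}
\item For $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$, we evaluate $\theta \circ \Psi$ on $(1+\zeta\lambda_g)^*a(1+\zeta\lambda_g)$ and read off the coefficient of $\zeta$. This and Lemma \ref{test} replace Hamana's monotone complete crossed product, his two bounds for $I(C_r^*(G))$, the $C_G(g)$-injectivity of $C(\partial_FG)$, and the equivariant decomposition lemmas of \cite[Section 1.4]{Zarikian2026}.
\item For $\A^G \subseteq \A$, we observe that $\theta \circ \Psi$ is dominated by $\sum_g \alpha_g$ and apply Arveson's Radon--Nikodym theorem. This avoids Watatani's index theory, Izumi's finite-index theorem, Kishimoto's simplicity theorem, and the passage to full corners. It treats every finite group action on a simple algebra at once, including those that are neither pointwise outer nor pointwise inner.
\item For $Z(\A)^c \subseteq \A \rtimes_{\alpha,r} G$, we show that $\theta(\Psi(\lambda_g))$, $g \neq e$, is annihilated both by an ideal of $\A$ and by the annihilator of that ideal. This replaces Frol\'{i}k's theorem, the regular monotone completion, and order limits in a monotone complete crossed product. The hypothesis on regular ideals is never used, so \cite[Question 3.35]{Zarikian2026} has a positive answer.
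\end{itemize}
No result of \cite{Zarikian2026} is used in the proofs. That paper also studies pure state extensions when $G$ is abelian or finite \cite[Theorems 3.3 and 3.5]{Zarikian2026}, and we do not revisit those special cases.

\subsection{Notation and Terminology} \label{notation}

Apart from ideals, all $C^*$-algebras are unital, and subalgebras contain the unit. Ideals are closed and two-sided. The \emph{annihilator} of an ideal $\J \lhd \A$ is the ideal $\J^\perp = \{a \in \A: a\J = 0\}$, and $\J$ is \emph{regular} if $\J^{\perp\perp} = \J$. We abbreviate ``(unital) completely positive'' to \emph{(u)cp}. A ucp map $\theta$ is \emph{faithful} if $\theta(x^*x)=0$ forces $x=0$. A \emph{pseudo-expectation} for $\N \subseteq \B$ is a ucp map from $\B$ to the injective envelope $I(\N)$ that fixes $\N$ pointwise. Conditional expectations are the pseudo-expectations with values in $\N$. A ucp map that fixes a $C^*$-subalgebra pointwise is a bimodule map over that subalgebra \cite[Corollary 3.19]{PaulsenBook}; we use this without further comment.\\

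Throughout, $\alpha:G \curvearrowright \A$ is an action of a discrete group, $\A^G$ is its fixed-point algebra, and $C_G(g)$ is the centralizer of $g \in G$. The reduced crossed product $\A \rtimes_{\alpha,r} G$ is the closed span of the elements $a\lambda_g$, where $\lambda_ga\lambda_g^* = \alpha_g(a)$. It carries a faithful conditional expectation $\bbE$ onto $\A$ with $\bbE(a\lambda_g)=0$ for $g \neq e$. For $\A = \bbC$, this is the canonical trace $\tau$ on $C_r^*(G)$. We put
\[
    Z(\A)^c = Z(\A)' \cap (\A \rtimes_{\alpha,r} G).
\]
Finally, an element $d$ of $\A$ or of $I(\A)$ is \emph{dependent} for $\beta \in \Aut(\A)$ if $\beta(a)d = da$ for every $a \in \A$.

\subsection{Injective Envelopes} \label{inj}

The injective envelope $I(\N)$ is a $C^*$-algebra containing $\N$, with the following properties (see \cite{Hamana1979} or \cite[Chapter 15]{PaulsenBook}).
\begin{itemize}
\item \emph{Injectivity.} A ucp map into $I(\N)$ extends to a ucp map on any $C^*$-algebra containing its domain.
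\item \emph{Rigidity.} The only ucp map $I(\N) \to I(\N)$ fixing $\N$ pointwise is the identity.
\item \emph{Essentiality.} A ucp map on $I(\N)$ that restricts to an injective $*$-homomorphism on $\N$ is injective.
\end{itemize}
Automorphisms of $\N$, and hence actions, extend uniquely to $I(\N)$. We keep the same symbols for the extensions.\\

The algebra $C(\partial_FG)$ of continuous functions on the Furstenberg boundary is the $G$-injective envelope of $\bbC$ \cite{Hamana1985,KalantarKennedy2017}. Thus it has the following two properties.
\begin{itemize}
\item \emph{$G$-injectivity.} A $G$-equivariant ucp map into $C(\partial_FG)$, defined on an invariant subalgebra of a $G$-$C^*$-algebra, has a $G$-equivariant ucp extension to the whole algebra.
\item \emph{$G$-rigidity.} The only $G$-equivariant ucp map $C(\partial_FG) \to C(\partial_FG)$ is the identity.
\end{itemize}

\subsection{Completely Positive Maps} \label{cp}

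Besides Stinespring's theorem, we need two facts about cp maps.
\begin{itemize}
\item A $G$-equivariant ucp map $\phi:\A \to \D$ induces a ucp map $\phi \rtimes G$ between the reduced crossed products, with $a\lambda_g \mapsto \phi(a)\lambda_g$. One obtains it by applying $\phi$ to each matrix entry in the regular representation \cite[Exercise 4.1.4]{BrownOzawaBook}.
\item If $\pi$ is a representation of $\A$, and both $F:\A \to B(\cH)$ and $V^*\pi(\cdot)V - F$ are cp, then $F = V^*T\pi(\cdot)V$ for some $T \in \pi(\A)'$. This is Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arveson1969}. (If the dilation is not minimal, extend $T$ by zero.)
\end{itemize}

\section{General Results} \label{general}

\subsection{A Test for Equality of Pseudo-Expectations}

The next lemma is common to all three proofs, and it is the only result of this section needed for Theorem \ref{summary}(i).

\begin{lemma} \label{test}
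Let $\N \subseteq \B$ be a $C^*$-inclusion, and let $\theta:I(\N) \to \D$ be a ucp map into a $C^*$-algebra such that $\theta|_{\N}$ is faithful. If two pseudo-expectations $\Psi_1, \Psi_2:\B \to I(\N)$ satisfy $\theta \circ \Psi_1 = \theta \circ \Psi_2$, then $\Psi_1 = \Psi_2$.
\end{lemma}

\begin{proof}
Represent $\D \subseteq B(\cH)$ and take a Stinespring dilation $\theta = V^*\pi(\cdot)V$. The projection $P$ onto the closed span of $\pi(\N)V\cH$ commutes with $\pi(\N)$. So the ucp map
\[
    \kappa:I(\N) \to B(\ran P): x \mapsto P\pi(x)P
\]
is a $*$-homomorphism on $\N$. If $n \in \N$ and $\kappa(n)=0$, then $\pi(n)V=0$, so $\theta(n^*n)=0$ and $n=0$. By essentiality, $\kappa$ is injective.

Now let $b \in \B$ and $x = \Psi_1(b)-\Psi_2(b)$. For all $m, n \in \N$,
\[
    (\pi(m)V)^*\pi(x)\pi(n)V = \theta(m^*xn) = \theta(\Psi_1(m^*bn))-\theta(\Psi_2(m^*bn)) = 0.
\]
Hence $\kappa(x)=0$, and so $x=0$.
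\end{proof}

\subsection{Commutants, Ideals, and Dependent Elements}

The results of this section are known, and we prove them to keep the paper self-contained. The first lemma collects facts from Hamana's work \cite{Hamana1979,Hamana1982}.

\begin{lemma} \label{basic}
For any $C^*$-algebra $\A$:
\begin{enumerate}
\item[i.] $\A' \cap I(\A) = Z(I(\A))$, and this algebra is $\bbC1$ if $\A$ is simple;
\item[ii.] if $\J \lhd \A$ and $x \in I(\A)$ satisfy $\J x = \J^\perp x = 0$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rigidity, applied to $\Ad(u)$, shows that every unitary $u \in \A' \cap I(\A)$ is central. If $\A$ is simple, then every unital representation of $I(\A)$ is injective by essentiality, so $I(\A)$ is simple and has trivial center.

(ii) Represent $I(\A) \subseteq B(\cH)$, and let $P \in \A'$ be the projection onto the closed span of $(\J+\J^\perp)\cH$. If $a \in \A$ and $aP=0$, then $a \in \J^\perp \cap \J^{\perp\perp} = \{0\}$. By essentiality, compression by $P$ is injective on $I(\A)$. The hypothesis gives $Px=0$, so $x=0$.
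\end{proof}

The second lemma is needed only for fixed-point algebras. It is the finite-order case of the theorem that an outer automorphism of a simple $C^*$-algebra stays outer on the injective envelope; see \cite{SaitoWright1984,Hamana1985}. The proof combines a standard argument from the Galois theory of simple rings with a use of rigidity like that in \cite[Theorem 2.1.2]{Zarikian2024}.

\begin{lemma} \label{dependent}
Suppose $\A$ is simple and $\beta \in \Aut(\A)$ has finite order $n$. Every dependent element $d \in I(\A)$ for $\beta$ is a scalar multiple of a unitary in $\A$.
\end{lemma}

\begin{proof}
Assume $d \neq 0$. The elements $d^*d$, $dd^*$, and $d^n$ commute with $\A$, so they are scalars by Lemma \ref{basic}(i). After rescaling, $d$ is unitary and $d^n=1$. Let $m \geq 1$ be least with $d^m \in \A$. Then $\B = \sum_{k=0}^{m-1} \A d^k$ is a $C^*$-subalgebra of $I(\A)$, being a homomorphic image of $\A \rtimes_\beta \bbZ_n$.

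Since $\A$ is simple and unital, each $\A d^k$ is an algebraically simple $\A$-bimodule. For $0 \leq k < m$, these bimodules are pairwise non-isomorphic. Indeed, if an isomorphism $\A d^k \to \A d^l$ sends $d^k$ to $ad^l$, then $ad^{l-k}$ commutes with $\A$ and so is a non-zero scalar. Thus $d^{k-l} \in \A$ and $k=l$.

It follows that the sum defining $\B$ is direct, and so it is a $\bbZ_m$-grading. Hence $ad^k \mapsto e^{2\pi ik/m}ad^k$ is a $*$-automorphism of $\B$ fixing $\A$. It extends to a ucp map $I(\A) \to I(\A)$, which is the identity by rigidity. Therefore $m=1$.
\end{proof}

\section{Dynamical Results} \label{dynamical}

\subsection{The Inclusion $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$}

\phantom{}\\

Here we take $\theta$ to be an equivariant extension of the trace. Such maps into $C(\partial_FG)$, used together with $G$-rigidity, are a familiar tool from \cite{Hamana1985,KalantarKennedy2017}. The idea that the $g$-th Fourier coefficient of a pseudo-expectation is controlled by $C_G(g)$ is Zarikian's, as is the use of $\phi \rtimes G$ in the second implication.

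\begin{theorem} \label{group_main}
For any action $\alpha:G \curvearrowright \A$, each of the following conditions implies the next:
\begin{enumerate}
\item[i.] for every $g \in G$, exactly one ucp map $\A \to C(\partial_FG)$ is $C_G(g)$-equivariant;
\item[ii.] $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ has exactly one pseudo-expectation;
\item[iii.] exactly one ucp map $\A \to C(\partial_FG)$ is $G$-equivariant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ act by $\Ad(\lambda_g)$ on every $C^*$-algebra containing $C_r^*(G)$. Pseudo-expectations into $I(C_r^*(G))$ are then equivariant, being bimodule maps. By $G$-injectivity, the faithful map $\tau(\cdot)1$ extends to an equivariant ucp map
\[
    \theta:I(C_r^*(G)) \to C(\partial_FG).
\]

(i $\implies$ ii) Let $\phi:\A \to C(\partial_FG)$ be the unique $G$-equivariant ucp map, given by (i) with $g=e$. Then $\phi$ is also the unique $C_G(g)$-equivariant ucp map for every $g$. Let $\Psi$ be a pseudo-expectation. The ucp map $F = \theta \circ \Psi$ is equivariant, so $F|_{\A} = \phi$.

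Fix $g \neq e$. For $\zeta \in \bbT$, put $v = (1+\zeta\lambda_g)/\sqrt{2}$. Then $F(v^*v) = \tau(v^*v)1 = 1$, and $v$ commutes with $\lambda_h$ for all $h \in C_G(g)$. So $a \mapsto F(v^*av)$ is a $C_G(g)$-equivariant ucp map on $\A$, and it must equal $\phi$. That is,
\begin{equation} \label{expand}
    2\phi(a) = F(a) + F(\lambda_g^*a\lambda_g) + \zeta F(a\lambda_g) + \overline{\zeta}F(\lambda_g^*a), \qquad a \in \A, ~ \zeta \in \bbT.
\end{equation}
Comparing coefficients of $\zeta$ gives $F(a\lambda_g)=0$. Hence $\theta \circ \Psi = \phi \circ \bbE$ for every pseudo-expectation $\Psi$, and Lemma \ref{test} gives (ii).\\

(ii $\implies$ iii) An equivariant ucp map $\phi:\A \to C(\partial_FG)$ exists by $G$-injectivity. Fix a pseudo-expectation $j$ for $C_r^*(G) \subseteq C(\partial_FG) \rtimes_r G$. By $G$-rigidity, $\theta \circ j$ is the identity on $C(\partial_FG)$. For any $\phi$ as above, $j \circ (\phi \rtimes G)$ is a pseudo-expectation for $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$, so it is the unique one, $\Psi$. Therefore $\phi = \theta \circ j \circ \phi = \theta \circ \Psi|_{\A}$, which determines $\phi$.
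\end{proof}

\begin{remark}
The constant term in \eqref{expand} says that $\phi(a)$ is a $G$-invariant function on $\partial_FG$. It is therefore constant, because the boundary action is minimal \cite[Proposition 3.4]{KalantarKennedy2017}. So under condition (i), $\phi$ is an invariant state, even if $G$ is not amenable, and the unique pseudo-expectation is the conditional expectation $\phi \rtimes G$.
\end{remark}

\subsection{The Inclusion $\A^G \subseteq \A$}

\phantom{}\\

In this section $G$ is finite, and $M = \frac{1}{|G|}\sum_g \alpha_g$ denotes the averaging map on $\A$ or on $I(\A)$. It is a faithful conditional expectation onto the fixed-point algebra. We first prove a criterion valid for all $\A$, and then specialize it.

\subsubsection{The general case}

The implication (iii $\implies$ iv) below is an instance of \cite[Proposition 3.1]{Zarikian2019}, and we include the argument. In (i $\implies$ ii), the Radon--Nikodym theorem does the job that \cite[Corollary 1.4.3]{WatataniBook} does in \cite{Zarikian2026}.

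\begin{theorem} \label{fixed_main}
For an action $\alpha:G \curvearrowright \A$ of a finite group, each of the following conditions implies the next:
\begin{enumerate}
\item[i.] every $d \in I(\A)$ that is dependent for some $\alpha_g$ lies in $I(\A)^G$;
\item[ii.] $\A^G \subseteq \A$ has exactly one pseudo-expectation;
\item[iii.] $\A^G \subseteq \A$ has exactly one conditional expectation;
\item[iv.] every $d \in \A$ that is dependent for some $\alpha_g$ lies in $\A^G$.
\end{enumerate}
If $\A$ is simple, then all four are equivalent.
\end{theorem}

\begin{proof}
(i $\implies$ ii) Extend the inclusion $\A^G \to I(\A)$ to a ucp map on $I(\A^G)$, and follow it by $M$. This gives a ucp map $\theta:I(\A^G) \to I(\A)^G$ fixing $\A^G$. Let $\Psi$ be a pseudo-expectation and $F = \theta \circ \Psi$. Since $F$ fixes $\A^G$, we have
\[
    \sum_g \alpha_g - F = \sum_{g \neq e} F \circ \alpha_g
\]
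on $\A$, and the right-hand side is cp. Represent $I(\A) \subseteq B(\cH)$. Then $\sum_g \alpha_g = V^*\pi(\cdot)V$, where $\pi = \bigoplus_g \alpha_g$ and $V\xi = (\xi)_{g \in G}$. The Radon--Nikodym theorem provides a matrix $[T_{g,h}]$ over $B(\cH)$ such that
\[
    F(a) = \sum_{g,h} T_{g,h}\alpha_h(a) \quad \text{and} \quad \alpha_g(a)T_{g,h} = T_{g,h}\alpha_h(a), \qquad a \in \A.
\]
By injectivity there is a conditional expectation $B(\cH) \to I(\A)$. Applying it to both equations, we may assume that $T_{g,h} \in I(\A)$. Now $T_{g,h}$ is dependent for $\alpha_{gh^{-1}}$, so it lies in $I(\A)^G$ by (i). Consequently
\[
    F(a) = M(F(a)) = \sum_{g,h} T_{g,h}M(a) = F(1)M(a) = M(a),
\]
and Lemma \ref{test} gives (ii).\\

(ii $\implies$ iii) The map $M$ is a conditional expectation, and every conditional expectation is a pseudo-expectation.\\

(iii $\implies$ iv) Dependent elements commute with $\A^G$, so it suffices to show that every positive invertible $c \in (\A^G)' \cap \A$ lies in $\A^G$. The element $M(c)$ is positive, invertible, and central in $\A^G$. Thus $a \mapsto M(c)^{-1}M(c^{1/2}ac^{1/2})$ is a conditional expectation onto $\A^G$, and it equals $M$ by (iii). Taking $a=c$ gives $M(c^2)=M(c)^2$. So $M((c-M(c))^2)=0$, and $c = M(c)$.\\

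Finally, if $\A$ is simple, then (iv $\implies$ i) by Lemma \ref{dependent}.
\end{proof}

The inclusion $\A \rtimes_{\alpha,r} G \subseteq \A \otimes B(\ell^2(G))$ needs no separate treatment, because it is itself a fixed-point inclusion. Indeed, $\sum_g a_g\lambda_g$ is represented by the matrix $[\alpha_s^{-1}(a_{st^{-1}})]_{s,t}$. These are exactly the matrices $[x_{s,t}]$ with $\alpha_k(x_{sk,tk}) = x_{s,t}$ for all $s,t,k$, that is, the fixed points of the action
\[
    \beta_k = \alpha_k \otimes \Ad(\rho_k), \quad \text{where } \rho_k\delta_s = \delta_{sk^{-1}}.
\]
If $x \in \A \otimes B(\ell^2(G))$ is dependent for $\beta_g$, then $(1 \otimes \rho_g^*)x$ commutes with $1 \otimes B(\ell^2(G))$. Hence the dependent elements for $\beta_g$ in this algebra are the tensors $d \otimes \rho_g$ with $d \in \A$ dependent for $\alpha_g$. They satisfy
\begin{equation} \label{tensor}
    \beta_k(d \otimes \rho_g) = \alpha_k(d) \otimes \rho_{kgk^{-1}}.
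\end{equation}

\subsubsection{The case of $\A$ simple}

\begin{corollary} \label{simple}
Suppose $G$ is finite and $\A$ is simple. Let $H = \{h \in G: \alpha_h \text{ is inner}\}$, and choose unitaries $w_h \in \A$ with $\alpha_h = \Ad(w_h)$ for $h \in H$. Then:
\begin{enumerate}
\item[i.] $\A^G \subseteq \A$ has a unique pseudo-expectation $\iff$ $w_h \in \A^G$ for all $h \in H$;
\item[ii.] $\A \rtimes_{\alpha,r} G \subseteq \A \otimes B(\ell^2(G))$ has a unique pseudo-expectation $\iff$ $w_h \in \A^G$ for all $h \in H$, and $H$ is central in $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{dependent} and $Z(\A)=\bbC1$, the set of dependent elements for $\alpha_g$ is $\bbC w_g$ if $g \in H$, and $\{0\}$ otherwise. So (i) follows from Theorem \ref{fixed_main}. For (ii), apply that theorem to the action $\beta$ on the simple algebra $\A \otimes B(\ell^2(G))$, using \eqref{tensor} and the linear independence of the $\rho_g$.
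\end{proof}

Theorem \ref{summary}(ii) consists of the two extreme cases. If $H = \{e\}$, both conditions hold automatically. If $H=G$, then $w_h \in \A^G$ exactly when $w_h$ commutes with every $w_g$.

\begin{remark}
\phantom{}
\begin{itemize}
\item When $H=G$ is abelian, \cite[Theorem 3.28]{Zarikian2026} also states the condition as saying that a unitary representation of $G$ in $\A$ implements $\alpha$. Such a representation clearly forces the $w_g$ to commute. Conversely, if they commute, then $\{(g,\zeta w_g): g \in G, \ \zeta \in \bbT\}$ is an abelian extension of $G$ by the divisible group $\bbT$, so it splits.
\item If $\A$ is abelian, then every element of $\A$ is dependent for $\alpha_e$. When $\alpha$ is non-trivial, condition (iv) of Theorem \ref{fixed_main} therefore fails for both $\alpha$ and $\beta$, and neither inclusion has a unique pseudo-expectation. This recovers \cite[Theorem 3.30]{Zarikian2026}.
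\end{itemize}
\end{remark}

\subsection{The Inclusion $Z(\A)^c \subseteq \A \rtimes_{\alpha,r} G$}

\phantom{}\\

When $\A$ and its relative commutant are both abelian, the next theorem goes back to \cite{Pitts2017}; see also \cite{PittsZarikian2015}. Zarikian proved it under the hypothesis of Theorem \ref{summary}(iii), which covers every abelian $\A$ and so answers \cite[Question 7]{PittsZarikian2015}. We follow him in separating the part where $\alpha_g$ moves the center from the part where it does not. He does this with projections in $Z(I(\A))$, which must then be approximated from $Z(\A)$, and that is where his hypothesis enters. We use two ideals of $\A$ instead.

\begin{theorem} \label{center_main}
For any action $\alpha:G \curvearrowright \A$, the inclusion $Z(\A)^c \subseteq \A \rtimes_{\alpha,r} G$ has exactly one pseudo-expectation, and it is faithful.
\end{theorem}

\begin{proof}
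Write $\N = Z(\A)^c$, so that $\A \subseteq \N$. Extend the faithful map $\bbE|_{\N}$ to a ucp map $\theta:I(\N) \to I(\A)$. Let $\Psi$ be a pseudo-expectation and $F = \theta \circ \Psi$. Then $F$ agrees with $\bbE$ on $\N$, and in particular it is an $\A$-bimodule map.

Fix $g \neq e$ and put $d = F(\lambda_g)$. Let $\J \lhd \A$ be generated by the central elements $\alpha_g(z)-z$, $z \in Z(\A)$. By Lemma \ref{basic}(i), each $z \in Z(\A)$ is central in $I(\A)$, so
\[
    \alpha_g(z)d = F(\alpha_g(z)\lambda_g) = F(\lambda_gz) = dz = zd.
\]
Thus $\J d=0$. On the other hand, if $a \in \J^\perp$, then
\[
    (a\lambda_g)z = a\alpha_g(z)\lambda_g = z(a\lambda_g), \qquad z \in Z(\A).
\]
So $a\lambda_g \in \N$, and $ad = F(a\lambda_g) = \bbE(a\lambda_g) = 0$. Thus $\J^\perp d=0$ as well, and $d=0$ by Lemma \ref{basic}(ii).

We have shown that $\theta \circ \Psi = \bbE$. Hence $\Psi$ is unique by Lemma \ref{test}, and it is faithful because $\bbE$ is.
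\end{proof}

\begin{remark}
Zarikian also asks whether $Z(\A)^c$ can be replaced by $C^*(\A \cup \A^c)$, where $\A^c = \A' \cap (\A \rtimes_{\alpha,r} G)$ \cite[Question 3.36]{Zarikian2026}. An earlier example of his \cite[Example 2.1.3]{Zarikian2024} shows that it cannot. Let $\A = K(\ell^2)+\bbC1$, so that $I(\A) = B(\ell^2)$, and let the generator $g$ of $\bbZ_2$ act by $\Ad(U)$ for a self-adjoint unitary $U \notin \A$. If $a+b\lambda_g$ commutes with $\A$, then $a$ and $bU$ are scalars, so $b=0$. Hence $C^*(\A \cup \A^c) = \A$, and the maps $a+b\lambda_g \mapsto a \pm bU$ are distinct pseudo-expectations. The only non-zero regular ideal of $\A$ is $\A$ itself, so the hypothesis of Theorem \ref{summary}(iii) holds in this example.
\end{remark}

\end{document}
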